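# Low-frequency conductivity of a pinned one-dimensional Wigner crystal in the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero-temperature absorption of a quantum wire with unscreened Coulomb forces, pinned by disorder of arbitrary strength. Earlier treatments of weak pinning give a conductivity proportional to $\omega^2$. We prove that in the semiclassical limit of the same model the absorption is instead linear in frequency, up to logarithms that we determine. If $\kappa$ is the effective Planck constant, tunneling at frequencies above $e^{-s/\kappa}$ contributes an amount of exact order $s^2/\ln^2 s$ to the polarizability. All many-electron rearrangements are included. The dominant ones carry one electron over a long distance $r$, and their density is asymptotically $1/(4e^2r\ln^2r)$, whatever the disorder and the short-range interactions. The semiclassical limit is taken before the limit of a long wire.

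## I. Introduction

The electrons of a single-channel quantum wire repel each other through an unscreened Coulomb potential and develop the $4k_F$ correlations of a Wigner crystal [1]. Impurities pin this crystal much as they pin a charge density wave [2]. Its absorption at low frequency has remained in dispute.

Maurey and Giamarchi [3] treated small oscillations about the pinned state in a self-consistent Born approximation and found $\mathrm{Re}\,\sigma\propto\omega^2$ for weak pinning. They contrasted this with the linear law of Shklovskii and Efros [4] for strongly localized electrons. They argued that the solitons omitted from their calculation are unimportant when the Luttinger parameter $K$ is small, but left the question open. The functional renormalization group study of Daviet and Dupuis [5] again finds $\omega^2$, and attributes the linear law to strong disorder.

For short-range forces the harmonic modes are now understood to give $\omega^4$ [6,7]. Fogler [7] described how, at small $K$, they give way to two-level systems and then to Mott's law, which he expected Coulomb forces to modify strongly. Rosenow and Nattermann [8] proposed to include these forces by replacing one factor of $\omega$ by the Coulomb energy of an electron-hole pair, as in Ref. [4]. The logarithmic Coulomb gap [9] suggests a further correction. Such arguments assume independent pairs and take their density of states as an input. With long-range forces, however, one hop can trigger many others. To our knowledge neither the pair picture nor the density of pairs has been derived for the pinned crystal.

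In this paper we derive both, for arbitrarily weak disorder, and obtain matching upper and lower bounds on the absorption at small $K$. The main tools are an exact sum rule and a bound on the probability that three independent excitations are soft at once.

Section II defines the model and states the result for the conductivity. The density of two-level systems is computed in Sec. III and the conductivity in Sec. IV. Section V compares the results with earlier work and describes their limits. Technical points are treated in the appendices.

## II. Model

We use the phase Hamiltonian of Ref. [3] on a lattice whose spacing, our unit of length, is at least the width $d$ of the wire. With $\hbar=1$,

$$H=\frac{\kappa^2}{2}\sum_{x=1}^Lp_x^2+U,\qquad U=\frac12\sum_{x,y=1}^LV(x-y)\rho_x\rho_y+\sum_{x=1}^LW_x(\phi_x-\theta_x).\tag{1}$$

Here $\rho_x=\phi_x-\phi_{x-1}$, $p_x$ is conjugate to $\phi_x$, and $W_x(w)=v_x(1-\cos2\pi w)$. Raising $\phi$ by one on an interval carries one electron across that interval. We set $\phi_0=0$ and leave $\phi_L$ free, so charge can enter at the right end.

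In the notation of Ref. [3], $\phi=\sqrt2\,\Phi/\pi$, $\kappa^2=2uK/\pi$ and $V(n)=e^2(n^2+d^2)^{-1/2}+(\pi u/2K)\delta_{n0}$. The semiclassical limit $\kappa\to0$ is $K\to0$ at fixed $u/K$. We only use that $V$ is even, vanishes at infinity and satisfies, for $n\ge1$,

$$J(n)\equiv V(n-1)-2V(n)+V(n+1)>0,\qquad J(n)=2e^2n^{-3}+O(n^{-4}).\tag{2}$$

Extend each configuration to all integers by its values at $0$ and $L$. The first term of $U$ then becomes

$$\tfrac12\langle\phi,A\phi\rangle=\tfrac12\sum_{x<y}J(y-x)(\phi_x-\phi_y)^2.\tag{3}$$

The $L\times L$ matrix $A$ is positive definite, with negative off-diagonal elements, $A_{xx}\le2V(0)$ and $\|A\|\le4V(0)$.

The phases $\theta_x$ and amplitudes $v_x$ are all independent, and the phases are uniform on $[0,1)$. The amplitudes have a common density with finite variance, and $p=\mathrm{Prob}[v_x\ge V(0)]>0$. A Gaussian $4k_F$ potential, which describes dense weak impurities, meets these conditions for every variance. Below, $c$ and $C$ denote positive constants independent of $L$, $\kappa$ and the length scale considered.

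With $Y=\sum_x\phi_x$ and excitation energies $\omega_n$, the averaged Kubo conductivity is

$$\mathrm{Re}\,\sigma(\omega)=\frac{\pi e^2\omega}{L}\,\overline{\sum_{n\ge1}|Y_{n0}|^2\,\delta(\omega-\omega_n)}.\tag{4}$$

The harmonic modes have frequencies of order $\kappa$. We measure the absorption below them by its contribution to the polarizability,

$$P(s)=\frac2\pi\int_{e^{-s/\kappa}}^{\kappa^2}\frac{\mathrm{Re}\,\sigma(\omega)}{\omega^2}\,d\omega.\tag{5}$$

**Our main result is that for all $s\ge s_1$, $L\ge L_1(s)$ and $\kappa\le\kappa_1(s,L)$,**

$$c\,\frac{s^2}{\ln^2s}\le P(s)\le C\,\frac{s^2}{\ln^2s}.\tag{6}$$

## III. Calculation of the density of two-level systems

This section concerns the classical energy $U$. A site is in the *bulk* if it is farther than $L/\ln L$ from both ends. In asymptotic statements $L\to\infty$ first. Integer parts are omitted.

### A. Sum rule

Put $w=\phi-\theta$ and $f=-A\theta$. Up to a constant,

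$$U=\tfrac12\langle w,Aw\rangle+\sum_xW_x(w_x)-\langle f,w\rangle.$$

Averaging over the phases amounts to averaging the force $f$ over a cell of the lattice $A\mathbb Z^L$. The function $F(f)=-\min_wU$ is convex, and $F-\frac12\langle f,A^{-1}f\rangle$ is periodic. The mean Hessian of $F$ is therefore $A^{-1}$. This is the statistical tilt symmetry [10].

Appendix A shows that, outside a set of codimension two, the ground states are nondegenerate minima and there are at most two of them. Two ground states $\phi^\pm$ coexist on hypersurfaces. We call their difference $\delta=\phi^+-\phi^-$ a *shock*, as in Ref. [11]. Let $\mathcal N$ be the measure on shocks obtained by averaging the Dirac function of $U(\phi^+)-U(\phi^-)$. It counts two-level systems per unit energy bias. Separating the smooth and singular parts of the Hessian gives

$$\overline G+\int\delta\,\delta^T\,d\mathcal N=A^{-1},\qquad G=(U'')^{-1}.\tag{7}$$

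Both terms are positive semidefinite, and the identity also holds at fixed amplitudes.

We shall prove that for $0<\alpha<\beta$ and $r\to\infty$,

$$\frac1L\,\mathcal N\Big[\alpha r\le\sum_x\delta_x^2\le\beta r\Big]=\frac{\ln(\beta/\alpha)+o(1)}{4e^2\ln^2r}.\tag{8}$$

Moreover, all but a vanishing fraction of these shocks lie within squared distance $o(r)$ of the indicator function of an interval.

For a linear form $X=\sum_xa_x\rho_x$, write $M(X)=\langle X,A^{-1}X\rangle$. This is the supremum of $2\langle a,\rho\rangle-\langle\rho,V\rho\rangle$ over $\rho$ supported in the wire, so $M(X)\le\sum_xa_x^2/J(1)$. For $X=\phi_{x+n}-\phi_x$ it is at most the infinite-wire value $D(n)$, and tends to $D(n)$ in the bulk. Appendix B gives

$$D(n)=\frac n{2e^2}\Big[\frac1{\ln n}+\frac{\mathrm{const}+o(1)}{\ln^2n}\Big].\tag{9}$$

Hence $\Gamma(n,n')=\frac12[D(n)+D(n')-D(n+n')]$ satisfies $|\Gamma|\le C(n+n')/\ln^2(n+n')$ and

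$$\Gamma(\alpha r,\beta r)=\frac{r}{4e^2\ln^2r}\big[(\alpha+\beta)\ln(\alpha+\beta)-\alpha\ln\alpha-\beta\ln\beta+o(1)\big].\tag{10}$$

### B. Integer part of a shock

Ground states are ordered, as in the Frenkel–Kontorova chain [12]. By (3), replacing $\phi^\pm$ by their pointwise maximum and minimum lowers the sum of their energies by $\sum_{x,y}J(|x-y|)(\delta_x)_+(\delta_y)_-$. Thus $\delta$ has one sign, which we take positive. The same argument applied to $\phi^+$ and $\phi^-+1$ gives $0\le\delta\le1$.

Next, take any configuration and round $w_x$, independently on a chosen set of sites, to a neighboring integer with mean $w_x$. Each rounded site loses its pinning energy and adds at most $A_{xx}/8$ to the mean elastic energy. The result cannot lie below $\min U$, so

$$U-\min U\ge\sum_x\big[W_x(w_x)-V(0)/4\big]_+.\tag{11}$$

Call $b$ a *pin* if $v_b\ge V(0)$. By (11), a ground state has $\cos2\pi w_b\ge3/4$ at a pin. Therefore $\delta_b=\eta_b+\tau_b$ with $\eta_b\in\{0,1\}$ and $|\tau_b|<1/4$. Subtracting the equilibrium conditions for $\phi^\pm$ gives

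$$(A\delta)_b=-k_b\tau_b,\qquad k_b\ge k_0=3\pi^2V(0).\tag{12}$$

Let $b(x)$ be the last pin at or before $x$, or $0$ if there is none, and put $\eta_0=0$. The length $\ell(x)=1+x-b(x)$ has an exponential tail. Define

$$\eta_x=\eta_{b(x)},\qquad\tau_x=\delta_x-\eta_x,\qquad S=\{1\le x\le L:\eta_x=1\}.$$

A *kink* is a site $x$ with $\eta_x\ne\eta_{x-1}$.

At fixed amplitudes, (7) bounds the integrals of $(A\delta)_b^2$ and $(\delta_x-\delta_{b(x)})^2$ by $A_{bb}$ and $C\ell(x)$. With (12) this gives

$$\int\tau_x^2\,d\mathcal N\le C\ell(x),\qquad\mathcal N[\text{kink at }x]\le C\ell(x-1).\tag{13}$$

After averaging over amplitudes both quantities are bounded, and so is $\int v_x\tau_x^2\,d\mathcal N$.

The smooth part is also bounded. Let $e_b$ be the unit vector at a pin and $k=W_b''\ge k_0$. Since $ke_b=U''e_b-Ae_b$, we have $k^2G_{bb}\le2(A_{bb}+k)+2\langle Ae_b,GAe_b\rangle$. The last term has mean at most $2A_{bb}$. Applying (7) to $\phi_x-\phi_{b(x)}$ then gives $\overline{G_{xx}}\le C$.

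For $y<x<z$, the product $(\eta_x-\eta_y)(\eta_x-\eta_z)$ is the indicator of the pattern $\eta_y=\eta_z\ne\eta_x$. Insert $\delta=\eta+\tau$ in (7) and use the Cauchy–Schwarz inequality. In the bulk we obtain

$$\mathcal N[\eta_y=\eta_z\ne\eta_x]=\Gamma(x-y,z-x)+O(\sqrt{z-y}).\tag{14}$$

If $x\in S$ and $|S|\le n$, this pattern occurs at $(x-k,x,x+k)$ for at least $n$ values of $k\in(n,3n]$. Hence, in the bulk,

$$\mathcal N[x\in S,\ |S|\le n]\le Cn/\ln^2n.\tag{15}$$

Near the ends, the condition $\eta_{x-k}\ne\eta_x$ alone gives the bound $Cn$. Those sites therefore drop out of averages over $x$ as $L\to\infty$.

Equation (14) does not show that the shocks it counts are of size $r$. They might extend far outside $[y,z]$ and tunnel arbitrarily slowly. The next three subsections exclude this.

### C. Cutting a shock

Choose $\eta_*\in\{0,1\}$ and put $\zeta=\delta-\eta_*$. Let $\chi$ be a profile with values in $[0,1]$, constant and equal to $0$ or $1$ beyond each end of the wire. Both $\phi^-+\chi\zeta$ and $\phi^+-\chi\zeta$ are admissible after a uniform integer shift. Their excess energies over $\min U$ are nonnegative, and their sum is at most

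$$\sum_{z<z'}J(z'-z)(\chi_z-\chi_{z'})^2\zeta_z\zeta_{z'}+C\sum_{0<\chi_z<1}v_z\zeta_z^4.\tag{16}$$

To see this, put $a=\chi(1-\chi)$. By (3), the elastic part of the sum equals the first term of (16) minus $\langle a\zeta,A\delta\rangle$. The equilibrium conditions combine the latter with the pinning part into

$$W(w+\chi\zeta)+W(w+\zeta-\chi\zeta)-W(w)-W(w+\zeta)+a\zeta\,[W'(w+\zeta)-W'(w)]$$

at each site. This expression vanishes for $\chi\in\{0,1\}$ and for every cubic polynomial $W$, which proves (16). It is a nonlinear version of the usual localization formula [13].

Fix a large $r$ and put

$$\nu=r/\ln^2r,\qquad r_0=r/\ln^3r,\qquad m=r^{1/4},\qquad T=(\ln r)^{1/10}.$$

A set of shocks is *negligible* if its measure is $o(\nu)$.

Let $\chi$ have one or two linear ramps of width $m$, each adjoining a prescribed bulk site $y$, and consider shocks with $\eta_y=\eta_*$ at those sites. By (13), those with a kink within $r_0$ of such a site are negligible. For the others put $g=|\eta-\eta_*|$, so that $|\zeta|\le g+|\tau|$. Three kinds of terms in (16) contain $\tau$:

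- The $\tau\tau$ terms have $\mathcal N$-integral at most $C\sum_nJ(n)\min(n^2/m,n)\le C\ln m/m$.
- For each ramp, the $g\tau$ terms are at most $C\sum_z|\tau_z|/(r_0+|z-y|)^2$. The square of this has integral at most $Cr_0^{-2}$.
- The quartic terms are at most $C$ times the square of $\sum_{\rm ramps}(1+v_z)\tau_z^2$. This sum has integral at most $Cm$.

By Markov's inequality their total is below $r^{-1.1}$ outside a set of measure $O(r^{0.85}\ln r)$. Outside a negligible set, the excitation $\chi\zeta$ thus costs at most

$$r^{-1.1}+\sum_{z<z'}J(z'-z)(\chi_z-\chi_{z'})^2g_zg_{z'}.\tag{17}$$

The *cut at $y$* is the excitation with $\chi=1$ up to $y$, $\chi=0$ from $y+m$ on, and $\eta_*=\eta_y$. For this cut $g_zg_{z'}$ is the pattern counted in (14). Pairs with $z'-z\ge r$ contribute at most $C/r$ to (17). The remaining pairs have total integral at most

$$C\sum_{r_0<n<r}\frac1{n\ln^2n}\le C\,\frac{\ln\ln r}{\ln^2r}.$$

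Call $y$ *regular* if there is no kink within $r_0$ of it, $|\tau_y|\le1/100$, and the cut at $y$ costs at most $T/r$. Since $T\gg\ln\ln r$, the shocks for which a given bulk site is not regular are negligible, uniformly in the site.

### D. Shocks with two further soft excitations

Fix the amplitudes and three linear forms $X_1,X_2,X_3$. Let $\mathcal B$ be a set of shocks with the following properties.

1. Besides $\zeta^1=\delta$, which costs $\epsilon_1=0$, the state $\phi^-$ has excitations $\zeta^2,\zeta^3$ costing at most $\epsilon_2\le\epsilon_3$.
2. The matrix $X_i(\zeta^k)$ has entries of modulus at most $2$ and leading principal minors of modulus at least $1/4$.

Then

$$\mathcal N(\mathcal B)\le C\,\epsilon_2\epsilon_3\,M(X_1)M(X_2)M(X_3).\tag{18}$$

This plays the role that the Wegner and Minami estimates [14] play for free electrons.

To prove it, add $-\sum_ih_iX_i(w)$ to $U$, with $0\le h_i\le\Lambda/\sqrt{M(X_i)}$ and $\Lambda\to\infty$. This only translates $f$, so each $h$ gives a sample of the same ensemble. Count the shocks of $\mathcal B$ on each line parallel to the $h_1$ axis, and integrate over $h_2,h_3$. The mean count is the volume of the box times $\int_{\mathcal B}|X_1(\delta)|\,d\mathcal N\ge\mathcal N(\mathcal B)/4$.

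Label each shock by rounding the three numbers $X_i(w^-)$ and the nine matrix entries to a grid of small fixed mesh $\gamma$. Ground states satisfy $w=A^{-1}f+O(1)$, so $X_i(w^-)$ ranges over a length $3\Lambda\sqrt{M(X_i)}+O(1)$. There are thus at most $C\Lambda^3\prod_i\sqrt{M(X_i)}$ labels.

If $w$ and $w'$ have excess energies $\epsilon$ and $\epsilon'$ in the fields $h$ and $h'$, comparing each with the other gives

$$(h-h')\cdot[X(w)-X(w')]\ge-\epsilon-\epsilon'.$$

Take two shocks with the same label. Apply this inequality with the $k$th excitation added first to one and then to the other. The result is

$$|(h-h')\cdot X(\zeta^k)|\le\epsilon_k+C\gamma|h-h'|.$$

If $h_i=h_i'$ for all $i>k$, the leading $k\times k$ block gives $|h-h'|\le C\epsilon_k$ for small $\gamma$. For a given label, $h_3$ is therefore confined to an interval of length $C\epsilon_3$. Given $h_3$, the field $h_2$ is confined to length $C\epsilon_2$. Given both, $h_1$ is unique. Each label contributes at most $C\epsilon_2\epsilon_3$ to the count. Dividing by the volume of the box proves (18).

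### E. Structure of long shocks

Suppose $\eta$ alternates on four sites $y_0<y_1<y_2<y_3$, with $y_1,y_2$ regular. Take as excitations $\delta$, the cut at $y_2$ and the cut at $y_1$. Take as forms $\phi_{y_3}-\phi_{y_2}$, $\phi_{y_2}-\phi_{y_1}$ and $\phi_{y_1}-\phi_{y_0}$.

Outside a set of measure $O(1)$ we also have $|\tau|\le1/100$ at $y_0$ and $y_3$. The matrix is then triangular with diagonal entries $\pm1$, up to errors of $1/50$. By (18),

$$\mathcal N[\text{alternation};\ y_1,y_2\text{ regular}]\le C\frac{T^2}{r^2}\prod_{i=1}^3D(y_i-y_{i-1})+C.\tag{19}$$

For spacings of order $r$ this is $O(\nu T^2/\ln r)$, which is negligible. The Coulomb logarithm thus suppresses a third kink.

Put $y_-=x-\alpha r$ and $y_+=x+\beta r$, with $\alpha,\beta$ in a compact subset of $(0,\infty)$. Call $x$ *marked* if $\eta_{y_-}=\eta_{y_+}\ne\eta_x$, and call a kink *outer* if it lies outside $(y_-,y_+]$. We show that the shocks for which $x$ is marked and an outer kink exists are negligible, on average over $x$.

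We may assume that $x$ and $y_\pm$ are regular. By (13), we may also assume that every outer kink $z$ is within $|z-x|^{1/2}$ of the preceding pin. Throughout, $\eta_*=\eta_{y_\pm}$.

*A general bound.* Suppose that $\chi=1$ on $[y_-,y_+]$ and that $\chi\zeta$ costs at most $\epsilon\le T/r$. Suppose also that there is an outer kink $z$ within distance $R$ of $x$, and that $\chi$ vanishes at $z$ and at the preceding pin $b$.

Use (18) with the excitations $\delta$, $\chi\zeta$ and the cut at $x$, and with the forms $\phi_z-\phi_b$, $\phi_{y_+}-\phi_x$ and $\phi_x-\phi_{y_-}$. The first form has modulus at least $1/2$ on $\delta$ and vanishes on $\chi\zeta$. The other two take the same values on $\delta$ and $\chi\zeta$, and the second is at most $1/100$ on the cut. The minors therefore exceed $1/4$. Since $M(\phi_z-\phi_b)\le C(z-b)$, summing over consecutive pins bounds the measure by

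$$C\epsilon\,\frac Tr\Big(\frac r{\ln r}\Big)^2R=C\nu\,T\epsilon R.\tag{20}$$

*Nearby kinks.* Let $\chi$ fall to zero over a width $m$ just outside $[y_-,y_+]$. Let $n_z$ be the distance of an exterior site $z$ from this interval. The sum in (17) is at most

$$C\sum_{n_z\ge r_0}g_z\min(n_z^{-2},\,rn_z^{-3}).$$

If $g_z=1$, then $\eta$ alternates on $y_-,x,y_+$ and $z$. By (19) this event has measure at most $CT^2n_z/\ln^3r+C$. The integral of the sum is thus at most $CT^2\ln\ln r/\ln^3r$.

Outside a negligible set we may therefore take $\epsilon=T^3/(r\ln r)$. With $R=R_1\equiv r\sqrt{\ln r}$, the bound (20) is $C\nu(\ln r)^{-1/10}$. Outer kinks within $R_1$ are negligible.

*Distant kinks.* For $R=2^kR_1\le L/\ln L$, let $E_R(x)$ be the event that $x$ is marked and has no outer kink within $R$. Put

$$B=\sum_{|z-x|\le R}(1+v_z)\tau_z^2.$$

Every marked site is within $Cr$ of a kink. For a given shock, two sites satisfying $E_R$ and lying within $R/2$ of each other are therefore within $Cr$ of each other. Each $z$ thus enters $B$ for at most $Cr$ such sites. By (13), the average over $x$ of $\int_{E_R(x)}B\,d\mathcal N$ is at most $Cr$. The cases with $B>R^{0.1}$, summed over all $R$, have measure $O(r^{0.9})$, and we discard them.

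Now let $\chi$ fall linearly to zero between distances $t$ and $t+R^{1/4}$ from $x$, with $t\in[R/4,R/2]$. Within distance $R$ of $x$ and outside $[y_-,y_+]$ we have $\zeta=\tau$. The contributions to (16) are as follows.

- Pairs with a site in $[y_-,y_+]$ give at most $Cr/R^2$.
- Other pairs with a site beyond distance $R$ give at most $CR^{-2}\sqrt{RB}$.
- The remaining pairs, in absolute value and averaged over $t$, give at most $CBR^{-5/4}\ln R$.
- The sum of $(1+v_z)\tau_z^2$ over the ramps has $t$-average at most $CBR^{-3/4}$. Its square bounds the quartic terms.

Some $t$ therefore gives $\epsilon=C(r/R^2+R^{-1.1})$. By (20), an outer kink within $2R$ then has measure at most $C\nu T(r/R+R^{-0.1})$. The sum over $R$ is $o(\nu)$. At the largest $R$ we apply (20) with range $L$, and $\epsilon L\to0$. This excludes all outer kinks.

Since $\eta_0=0$, we conclude that $\eta_x=1$ and $S\subset(y_-,y_+]$, outside a negligible set.

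*The interior.* A triple of sites in $(y_-,y_+]$ with $\eta=(1,0,1)$ forms an alternating quadruple with $y_-$. By (19) and Sec. III C, each triple has measure $o(\nu)$, uniformly. Outside a negligible set there are thus $o(r^3)$ such triples.

Remove the first and last $\varepsilon r$ sites of $S$. Every hole between the remaining sites produces at least $(\varepsilon r)^2$ triples, so there are $o(r)$ such holes. As $\varepsilon$ is arbitrary, $S$ differs from an interval by $o(r)$ sites.

We may also assume $\sum_{z\in S}v_z\le Cr$. By Chebyshev's inequality, the sum over $(y_-,y_+]$ exceeds $Cr$ with probability $O(1/r)$. At fixed amplitudes, the marked shocks have measure at most $C[r+\ell(x)+\ell(y_-)]$. The exceptional measure is therefore $O(1)$.

### F. The density

The averaging over $k$ that gave (15) shows that Sec. III E applies to the shocks with $\varepsilon r\le|S|\le r/\varepsilon$, apart from a set of measure $o(L/\ln^2r)$. By (13), the shocks with $\sum_x(1+v_x)\tau_x^2>\sqrt r$ have measure $O(L/\sqrt r)$ and can be dropped too. All remaining shocks in this range are close to indicators of intervals and satisfy

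$$\sum_x\delta_x^2=|S|+o(r),\qquad Y(\delta)\ge|S|-o(r),\qquad q(\delta)\equiv\sum_x(1+v_x)\delta_x^2\le Cr.\tag{21}$$

Define $\mu_r(d\lambda)=(4e^2\ln^2r/L)\,\mathcal N[\,|S|/r\in d\lambda\,]$. By (15), $\int_0^\varepsilon\lambda\,d\mu_r\le C\varepsilon$ for each $\varepsilon>0$ and large $r$. Hence $\mu_r$ has limit points $\mu$ on $(0,\infty)$.

An interval of length $\lambda r$ has $r[\min(\lambda,\alpha)+\min(\lambda,\beta)-\min(\lambda,\alpha+\beta)]$ marked sites. Sum (14) over $x$. Shocks with $|S|<\varepsilon r$ contribute a fraction $O(\varepsilon)$. Those with $|S|>(\alpha+\beta)r$ are negligible by Sec. III E. With (10) we find

$$\int[\min(\lambda,\alpha)+\min(\lambda,\beta)-\min(\lambda,\alpha+\beta)]\,d\mu=(\alpha+\beta)\ln(\alpha+\beta)-\alpha\ln\alpha-\beta\ln\beta.$$

Applying $\partial_\alpha\partial_\beta$ in the sense of distributions gives $d\mu=d\lambda/\lambda$. This proves (8).

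## IV. Calculation of the conductivity

Let $\mathcal A$ be the tunneling action of a shock, the minimum of $\int\sqrt{2(U-\min U)}\,|d\phi|$ over paths from $\phi^-$ to $\phi^+$. Appendix C shows that at fixed $L$, as $\kappa\to0$,

$$\frac{e^2}L\int_{C_1q(\delta)<s}Y(\delta)^2\,d\mathcal N-o(1)\le P(s)\le\frac{e^2}L\int_{\mathcal A\le8s}Y(\delta)^2\,d\mathcal N+o(1),\tag{22}$$

with $C_1$ independent of $L$.

### A. Lower bound

Take $r=cs$ with $c$ small. The shocks with $r\le|S|\le2r$ have measure $L[\ln2+o(1)]/(4e^2\ln^2r)$. By (21), almost all of them satisfy $Y(\delta)\ge r/2$ and $C_1q(\delta)<s$. The left side of (22) is therefore at least $cs^2/\ln^2s$.

### B. Upper bound

Let $N$ be the number of pins in $S$. Each of them must cross a maximum of its cosine. By (11) and the Cauchy–Schwarz inequality, the action of any path is at least

$$\sum_b\int\sqrt{2[W_b-V(0)/4]_+}\;|dw_b|\ge cN.$$

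Only shocks with $N\le Cs$ thus enter the right side of (22).

We first compare $Y(\delta)$ with $|S|$. Equation (12), with $0\le\delta\le1$ and $|(A\delta)_b|\le2V(0)$, gives $\delta_b\le C\eta_b-(A\delta)_b/k_0$ at every pin. Let $n_b$ be the number of sites with $b(x)=b$. Then

$$0\le Y(\delta)\le C|S|+Z,\qquad Z=\sum_x(\delta_x-\delta_{b(x)})-\frac1{k_0}\sum_{b\ge1}n_b(A\delta)_b.$$

The form $Z$ is linear in $\delta$, so (7) gives $\int Z^2d\mathcal N\le C\,\overline{\sum_bn_b^3}\le CL$.

We next compare $|S|$ with $N$. Let $\Delta_z$ be the length of the longest interval starting at $z$ in which the fraction of pins is below $p/2$, or zero if there is none. It has an exponential tail. The set $S$ consists of at most $N$ intervals, each starting at a kink. Hence

$$|S|\le\frac{2N}p+Z',\qquad Z'^2\le N\sum_{\text{kinks }z}\Delta_z^2.$$

By (13), the integral of $Z'^2$ over $N\le Cs$ is at most $CsL$. Each such shock has either $|S|\le2Z'$ or $|S|\le C's$. For the second class, (15) gives

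$$\int_{|S|\le C's}|S|^2\,d\mathcal N\le C's\sum_x\mathcal N[x\in S,\ |S|\le C's]\le CL\frac{s^2}{\ln^2s}.$$

Adding these contributions completes the proof of (6).

## V. Discussion and conclusions

Subtracting (6) at $s$ from (6) at a large fixed multiple of $s$ isolates a band of exponentially small frequencies. Averaged over $\ln\omega$ in this band,

$$\frac{\mathrm{Re}\,\sigma(\omega)}{\omega}\asymp\frac{\kappa s}{\ln^2s},\qquad s=\kappa\ln\frac1\omega,\tag{23}$$

where $\asymp$ means equality up to bounded factors. The ratio $\mathrm{Re}\,\sigma/\omega$ grows as the frequency is lowered.

Solitons therefore control the low-frequency absorption even for weak pinning and small $K$, the regime in which Ref. [3] expected them to matter least. The linear law does not require strong disorder, as was supposed in Refs. [3,5]. The prescription of Ref. [8] gives the right power of $\omega$. Used with a constant compressibility, however, it gives $P\sim s^2$, which the upper bound in (6) excludes.

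Equation (8) is an exact density, per unit length, energy and size,

$$n(r)\simeq\frac1{4e^2\,r\ln^2r}.\tag{24}$$

It contains neither the disorder nor the short-range stiffness. It equals the pair estimate $g^2e^2/r$ of Ref. [4] if the density of states is taken to be $g=1/(2e^2\ln r)$, which has the form of the logarithmic Coulomb gap [9]. Section III justifies that estimate at large $r$ and fixes its constant, with all many-electron processes allowed.

If one assumes in addition a sharp tunneling length $\xi$, so that frequency $\omega$ selects the size $r_\omega=\xi\ln(1/\omega)$, then (24) gives $\mathrm{Re}\,\sigma\simeq(\pi/8)\,\omega\,\xi r_\omega/\ln^2r_\omega$. We have not proved that such a length exists.

The results have two further limits. The constants in (6), and the scale at which (8) sets in, depend on the disorder, and our estimates of them are far from optimal for weak pinning. More importantly, $\kappa\to0$ is taken before $L\to\infty$. We expect (23) to persist as $\omega\to0$ at fixed small $K$ in an infinite wire, but that statement is not proved here.

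For an ungated wire, the signature of this regime would be a dielectric loss $\mathrm{Re}\,\sigma/\omega$ that rises slowly as the frequency falls far below the pinning peak. The quadratic law predicts a loss that vanishes.

## Appendix A: Regularity of the ground states

For bounded parameters the ground states lie in a bounded set, and $U$ is analytic. The sets considered below are therefore subanalytic. They split into finitely many manifolds on which the relevant functions are analytic [15].

*At most two ground states.* Put $\xi_x=v_xe^{2\pi i\theta_x}$. The function

$$\max_\phi\Big[\mathrm{Re}\sum_x\xi_x^*e^{2\pi i\phi_x}-\tfrac12\langle\phi,A\phi\rangle\Big]$$

is convex in $\xi$, and each ground state supplies a subgradient $(e^{2\pi i\phi_x})_x$. Distinct ground states give distinct subgradients, since equal pinning forces imply $A\delta=0$.

On a hypersurface along which the function is smooth, all subgradients have the same tangential part and are collinear. Three distinct points of a sphere are not collinear. Three ground states thus occur only in codimension two. For almost all amplitudes the same holds in the space of phases.

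*Nondegeneracy.* Suppose a ground state $w(f)$ were degenerate along a hypersurface. By the Perron–Frobenius theorem, the lowest eigenvalue $\lambda$ of $U''$ is simple and has a positive unit eigenvector $n$. Its gradient is $\partial\lambda/\partial w_x=W_x'''n_x^2$.

Minimality requires the cubic term along $n$ to vanish, so $n\perp\nabla\lambda$. Since $df=U''dw$, the tangent vectors $dw$ span $L-1$ dimensions not containing $n$. They too are orthogonal to $\nabla\lambda$. Hence $\nabla\lambda=0$, so $\sin2\pi w_x=0$ for all $x$. Then $w$ and $f$ are constant on the hypersurface, which is impossible for $L\ge2$.

The Hessian measure of a convex function gives no weight to sets of codimension two. This justifies (7).

## Appendix B: The function $D(n)$

By (2), $V(n)-e^2/n$ is summable. The Fourier transform of $V$ therefore satisfies $\hat V(k)=2e^2\ln(1/|k|)+\mathrm{const}+o(1)$ as $k\to0$, and $\hat V\ge J(1)$. We have

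$$D(n)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,\frac{\sin^2(nk/2)}{\sin^2(k/2)}\,\frac1{\hat V(k)}.$$

The weight multiplying $1/\hat V$ has mass $n$, of which $O(\sqrt n)$ lies in $|k|>n^{-1/2}$. In the remaining region put $k=t/n$ and expand $1/\hat V$ to order $1/\ln^2n$. Since $|\ln|t||$ is integrable against $\sin^2(t/2)/t^2$, dominated convergence gives (9).

Equation (10) follows by substitution. For all $n\le n''$, (9) also gives $D(n)=n/(2e^2\ln n'')+O(n''/\ln^2n'')$, which is the stated bound on $\Gamma$.

## Appendix C: Semiclassical limit

Fix $L$ and the amplitudes. The static response $\Pi_\kappa(f)=2\sum_{n\ge1}|Y_{n0}|^2/\omega_n$ is minus the second derivative of the ground energy with respect to a uniform force. That energy converges locally uniformly to $-F$. Hence $\Pi_\kappa\,df$, normalized to the cell, converges weakly to a measure whose singular part is $Y(\delta)^2d\mathcal N$.

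Any limit of the part of $\Pi_\kappa$ in the window (5) is bounded by this measure, so it suffices to identify it locally. The total mass is $\langle Y,A^{-1}Y\rangle$ for every $\kappa$ and all amplitudes, so we may average over amplitudes afterwards.

We use two standard facts about nondegenerate wells [13,16]. Both hold uniformly for $f$ in a small neighborhood.

1. Up to $o(\kappa)$, the low levels are those of the harmonic approximations at the wells.
2. The corresponding eigenfunctions and their gradients are locally bounded by $\exp[-(d-o(1))/\kappa]$. Here $d$ is the action distance to the nearest well, and $o(1)$ vanishes with $\kappa$ and the size of the neighborhood.

Near a point with one ground state, fact 1 gives $\omega_1\ge c\kappa$, so the window is empty. Near a shock it gives $\omega_2\ge2c'\kappa$ for some small $c'$. The sum rule $\sum_n\omega_n|Y_{n0}|^2=\kappa^2L/2$ shows that levels above $c'\kappa$ give a bounded contribution to $\Pi_\kappa$. The singular part is therefore carried by the first level, with $\omega_1\le c'\kappa$.

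*Upper limit on its frequency.* Let $g$ be a smooth compactly supported function, equal to $0$ and $1$ within action distance $\mathcal A/3$ of $\phi^-$ and $\phi^+$ respectively. Put $\varepsilon=e^{-\mathcal A/4\kappa}$. By fact 2, $(H-E_j)g\psi_j=O(\varepsilon)$ for the two lowest states $\psi_j$. Hence $g\psi_j=g_{jj}\psi_j+O(\varepsilon/\omega_1)$. Since $g$ commutes with $Y$,

$$(g_{11}-g_{00})Y_{10}=O(\varepsilon/\omega_1).$$

Suppose $\omega_1\ge\varepsilon^{1/2}$. As $(g^2-g)\psi_j\to0$, each $g_{jj}$ is close to $0$ or $1$. They cannot be close to the same value, because one well holds only one level within $c'\kappa$ of the ground energy. Thus $|Y_{10}|^2/\omega_1=O(\varepsilon^{1/2})$. The singular part lies entirely at $\omega_1<e^{-\mathcal A/8\kappa}$, which gives the upper bound in (22).

*Lower limit on its frequency.* Let $\Omega$ be a thin convex neighborhood of the segment $[\phi^-,\phi^+]$. Its diameter is at most $2\sqrt{q(\delta)}$. On it $U-\min U\le Cq(\delta)$, since $U''\le4V(0)+4\pi^2\,\mathrm{diag}(v)$.

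The function $\Theta=-\kappa\ln\psi_0$ obeys

$$\tfrac12|\nabla\Theta|^2-\tfrac\kappa2\nabla^2\Theta=U-E_0.$$

Harnack's inequality on balls of radius $\kappa$ makes $\Theta$ locally Lipschitz, uniformly in $\kappa$. After subtracting a constant, its limits satisfy $\frac12|\nabla\Theta|^2\le U-\min U$ by weak lower semicontinuity. The oscillation of $\Theta$ on $\Omega$ is therefore at most $Cq(\delta)$ for small $\kappa$. The Poincaré inequality on $\Omega$ now gives

$$\omega_1=\frac{\kappa^2}2\int\Big|\nabla\frac{\psi_1}{\psi_0}\Big|^2\psi_0^2\ \ge\ c_\Omega\,\kappa^2e^{-2Cq(\delta)/\kappa}\,\inf_a\int_\Omega(\psi_1-a\psi_0)^2.$$

Both states concentrate in $\Omega$ and are orthonormal, so the infimum tends to one. Hence $\omega_1\ge e^{-C_1q(\delta)/\kappa}$ for small $\kappa$. Every shock with $C_1q(\delta)<s$ then contributes its full weight to the window, which gives the lower bound in (22).
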